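\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\X}{\overline{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\title[Compactness of adapted compactifications]{A short proof and a correction of the compactness theorem for adapted compactifications of Poincar\'e-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Zhou compared the compactness of a set of Poincar\'e-Einstein metrics on $X^{n+1}$ in two compactifications: the one given by a fixed smooth defining function, and the adapted one with parameter $s>\frac n2$. We give a short proof of their theorem from classical elliptic estimates and ordinary differential equations. It also removes the scalar curvature hypothesis and the restriction on $s$ from the converse direction. One case of the original statement is false: if $n$ is odd and $2s-n$ is an odd integer larger than $n$, the adapted compactification of an AdS-Schwarzschild metric need not be $C^{2s-n}$. We prove the theorem in every other case, and its sharp replacement in this one.
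\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be a compact connected smooth manifold of dimension $n+1\geq4$, with interior $X$ and boundary $M$. Fix a smooth defining function $\rho$ of $M$. A metric $g_+$ on $X$ is \emph{$C^{k,\alpha}$ conformally compact Poincar\'e-Einstein} if $\Ric_{g_+}=-ng_+$ and $\bar g=\rho^2g_+$ extends to a $C^{k,\alpha}$ metric on $\X$. Its \emph{conformal infinity} is the class of $\hat g=\bar g|_{TM}$. Throughout, $k\geq3$ and $0<\alpha<1$. A set of metrics is \emph{compact in $C^{k,\alpha}(\X)$} if each sequence in it has a subsequence converging in this norm to a Riemannian metric on $\X$.

The compactness theorems of Chang-Ge and Chang-Ge-Qing \cite{CG,CGQ} concern one particular compactification, chosen for its curvature properties. Wang and Zhou \cite{WZ} studied how much this choice matters within the family $\bar g_s=\rho_s^2g_+$, $s>\frac n2$, defined as follows.
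\begin{itemize}
\item[(i)] For $s\neq n$, the \emph{adapted compactification} of Case-Chang \cite{CC} has $\rho_s=v_s^{1/(n-s)}$, where
$$-\Delta_+v_s=s(n-s)v_s,\qquad v_s=\rho^{n-s}(1+O(\rho^\epsilon))\ \text{ for some }\epsilon>0.$$
\item[(ii)] For $s=n$, the \emph{Fefferman-Graham compactification} \cite{FG1} has $\rho_n=e^w$, where
$$-\Delta_+w=n,\qquad w=\log\rho+O(\rho^\epsilon)\ \text{ for some }\epsilon>0.$$
\end{itemize}
As in \cite{WZ}, we assume that the Yamabe constant satisfies $\mathcal Y(M,[\hat g])\geq0$, and we use Lee's theorem \cite[Theorem A]{Le1} that in this case $\mathrm{Spec}(-\Delta_+)\geq\frac{n^2}4$. Lee assumes a smooth conformal infinity; the Appendix checks that our regularity is enough.

Put $\nu=2s-n$. Call $\nu$ \emph{admissible} if it is an odd positive integer and either $n$ is even or $\nu\leq n$. We prove the following.

\begin{theorem}\label{thm.main}
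Let $\{g_+^{(i)}\}$ be conformally compact Poincar\'e-Einstein metrics on $X$, of class at least $C^{3,\alpha}$, with $\mathcal Y(M,[\hat g^{(i)}])\geq0$. Let $s>\frac n2$, and let $\bar g^{(i)}=\rho^2g^{(i)}_+$ and $\bar g_s^{(i)}$ be as above, so that both induce $\hat g^{(i)}$ on $M$.
\begin{itemize}
\item[(a)] If $\{\bar g^{(i)}\}$ is compact in $C^{k,\alpha}(\X)$, then $\{\bar g_s^{(i)}\}$ is compact in $C^{l,\beta}(\X)$, $l\geq0$, $0<\beta<1$, for
\begin{itemize}
\item[(a.1)] $l=k$ and $\beta<\alpha$, if $k+\alpha<\nu$;
\item[(a.2)] $l=k$ and $\beta<\alpha$, if $k+\alpha\geq\nu$ and $\nu$ is admissible;
\item[(a.3)] $l+\beta<\nu$, if $k+\alpha\geq\nu$ and $\nu$ is not admissible.
\end{itemize}
\item[(b)] If $\{\bar g_s^{(i)}\}$ is compact in $C^{k,\alpha}(\X)$, then $\{\bar g^{(i)}\}$ is compact in $C^{k,\beta}(\X)$ for $0<\beta<\alpha$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{WZ} with two changes. Part (b) is stronger, since \cite{WZ} also requires that $\hat g^{(i)}$ have positive scalar curvature and that $s>\frac n2+1$ or $s=\frac{n+1}2$. Part (a.2) is weaker, since \cite{WZ} asserts it for every odd $\nu$. That assertion is false in every case we have left out, already for a set with one element.

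\begin{theorem}\label{thm.ex}
Let $n\geq3$ and $\nu=2s-n>n$ be odd integers. There are a Poincar\'e-Einstein manifold $(X^{n+1},g_+)$ and a smooth defining function $\rho$ such that $\bar g\in C^\infty(\X)$ and $\hat g$ has positive scalar curvature, but $\bar g_s\notin C^\nu(\X)$.
\end{theorem}

The proof of (a.2) in \cite[\S2.2 and Lemma 4.7]{WZ} relies on a universal formula for the $Q$-curvature of order $\nu+1$. Such a formula is available in the admissible range. Outside it, the corresponding GJMS operators do not exist for general metrics \cite{GH}. The mechanism behind Theorem \ref{thm.ex}, that odd terms in the expansion of the metric create obstructions at odd $\nu$, is familiar from scattering theory \cite{GZ,Gu}.

For statement (a), Wang and Zhou use an extension theorem, Lee's Fredholm theory on weighted H\"older spaces \cite{Le2}, and a nonlinear bootstrap through higher $Q$-curvatures. We need none of these, and treat (a.1)--(a.3), including $s=n$, by one induction on a linear second order equation. A barrier controls the tangential derivatives. The $j$-th normal derivative then solves an ODE $xU_x+(j-\nu)U=G$. Only $j=\nu$ can cause trouble, and there a parity computation at a single boundary point suffices. The scheme of tangential estimates followed by an ODE goes back to Lin \cite{Li}. Our barrier is a variant of the homogeneous supersolutions of Han-Xie \cite{HX}, whose regularity theorem stops below the positive indicial root. The parity argument is that of \cite{FG2,Gr,GZ}, applied to a Taylor polynomial.

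For statement (b), the positivity results used in \cite{WZ} are replaced by Gronwall's inequality. We apply it to the linear first order system satisfied by a defining function of an Einstein metric. This system is the parallel tractor equation of \cite{BEG,Go}, and we derive it directly.

Applying (b) and then (a) gives the corrected form of \cite[Corollary 1.1]{WZ}.

\begin{corollary}
In the setting of Theorem \ref{thm.main}, let $\{\bar g_s^{(i)}\}$ be compact in $C^{k,\alpha}(\X)$. If $2t-n$ is admissible, then $\{\bar g_t^{(i)}\}$ is compact in $C^{k,\beta}(\X)$ for $0<\beta<\alpha$.
\end{corollary}

Section \ref{sec.2} sets up the equation for $\rho_s$, and Section \ref{sec.3} contains the barrier estimate. Section \ref{sec.4} proves the regularity of $\rho_s/\rho$. Theorems \ref{thm.main} and \ref{thm.ex} are proved in Sections \ref{sec.5} and \ref{sec.6}. For the classical maximum principle, Harnack inequality, and interior and boundary Schauder estimates we refer to \cite{GT}.

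\section{Conformal Compactification and the Equation for $\rho_s$}\label{sec.2}

Write $\lambda=n-s$ and $P=-\Delta_+-s\lambda$. Constants depend only on $(\X,\rho)$, $s$, the H\"older exponents, and bounds for $\|\bar g\|_{C^{k,\alpha}}$ and $\|\bar g^{-1}\|_{C^0}$. Membership in a H\"older space and the symbol $O(\cdot)$ include such uniform bounds, unless we say otherwise.

\subsection{H\"older Spaces}
Near $M$ we use coordinates $z=(x,y)$ with $x=\rho$. The index $0$ refers to $x$, and $D$ is the full gradient. Local statements are made on a box $\{0<x<\delta,\ |y|<\delta\}$, which we shrink finitely many times, and H\"older norms are taken up to $x=0$. We use three elementary facts, with $0<\beta<1$.
\begin{itemize}
\item[(H1)] If $u\in C^{m+1,\beta}$ vanishes on $x=0$, then $u/x=\int_0^1u_x(tx,y)\,dt\in C^{m,\beta}$.
\item[(H2)] If $Du=O(x^{\beta-1})$ and $u$ is bounded at one interior point, then $u\in C^{0,\beta}$. (Join two points at distance $r$ by moving up by $r$, across, and down.)
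\item[(H3)] If $u=O(x^\beta)$, and its $C^{0,\beta}$ seminorms on the balls of center $(x,y)$ and radius $x/4$ are bounded, then $u\in C^{0,\beta}$.
\end{itemize}

\subsection{Conformal Transformation}
Let $A$ denote the Schouten tensor and $J$ its trace. For a positive function $\sigma$ on $X$, put
$$g=\sigma^2g_+,\qquad \mu=\frac{1-|d\sigma|_g^2}{2\sigma},\qquad \eta_\sigma=\Delta_g\sigma+2s\mu.$$
For any metric $g_+$, the transformation laws for $A$ and $\Delta$ read
\begin{align}
\sigma\left(A_{g_+}+\tfrac12g_+\right)&=\nabla_g^2\sigma+\sigma A_g+\mu g,\label{eq.A}\\
\Delta_+\log\sigma+\lambda|d\log\sigma|^2_{g_+}+s&=\sigma\eta_\sigma.\label{eq.log}
\end{align}
The Einstein condition says that \eqref{eq.A} vanishes. For $\sigma=\rho$ this shows that $\mu$ is bounded. Hence $|d\rho|_{\bar g}=1$ on $M$, and $\eta_\rho\in C^{k-1,\alpha}(\X)$ by (H1).

\subsection{The Linear Equation}
By \eqref{eq.log}, the equations in (i) and (ii) both say that $\eta_{\rho_s}=0$. Write $\sigma=\rho(1+\lambda\psi)^{1/\lambda}$, to be read as $\rho e^\psi$ if $\lambda=0$. From \eqref{eq.log} and $\Delta_+=\rho^2\bar\Delta-(n-1)\rho\langle d\rho,d\,\cdot\rangle_{\bar g}$ we obtain
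\begin{equation}\label{eq.F}
\begin{aligned}
(\sigma/\rho)^{\lambda+1}\eta_\sigma=\F(\psi)&:=\rho\bar\Delta\psi+(1-\nu)\langle d\rho,d\psi\rangle_{\bar g}+\eta_\rho(1+\lambda\psi)\\
&\phantom{:}=\eta_\rho-\rho^{-\lambda-1}P(\rho^\lambda\psi).
\end{aligned}
\end{equation}
So $\rho_s$ corresponds to a solution of $\F(\psi)=0$ with $\psi=O(\rho^\epsilon)$ and $1+\lambda\psi>0$. In a box, after division by $|d\rho|^2_{\bar g}$, the equation takes the form
\begin{equation}\label{eq.L}
L\psi=f+c\psi,\qquad L=xa^{ij}\partial_i\partial_j+b^i\partial_i,\qquad a^{00}=1,\quad b^0=1-\nu+xe.
\end{equation}
Here $(a^{ij})$ is uniformly positive, and $a^{ij},b^i,c,e,f\in C^{k-1,\alpha}$.

\section{Analysis near the Boundary}\label{sec.3}

\begin{lemma}\label{lem.bar}
Let $0<\beta<1$ and $1+\beta<\nu$. Let $u$ be $C^2$ in a box, continuous up to $x=0$ and zero there, and let $Lu=F\in C^{0,\beta}$. Then in a smaller box
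$$D^2u=O(x^{\beta-1}),\qquad Du\in C^{0,\beta},\qquad xD^2u\in C^{0,\beta},$$
with bounds depending also on $\sup|u|$ and $\|F\|_{C^{0,\beta}}$.
\end{lemma}

\begin{proof}
Move the origin to any point of the flat boundary of the smaller box, and put $\tilde u=u-xF(0)/(1-\nu)$. Then $|L\tilde u|\leq C|z|^\beta$. In a half ball of fixed small radius we have $\beta+b^0\leq-c_1<0$. Since $x|z|^{\beta-1}\leq x^\beta$, it follows that
$$L|z|^{1+\beta}\leq C|z|^\beta,\qquad L(x|z|^\beta)\leq-c_1|z|^\beta+Cx^\beta,\qquad Lx^{1+\beta}\leq-c_1x^\beta.$$
Choose $K_1$ large and then $K_2$ large. The function
$$w=|z|^{1+\beta}+K_1x|z|^\beta+K_2x^{1+\beta}$$
then satisfies $Lw\leq-|z|^\beta$. The maximum principle gives $|\tilde u|\leq Cw\leq C|z|^{1+\beta}$.

For small $t>0$, the function $t^{-1-\beta}\tilde u(tz)$ is therefore bounded on the ball of center $(1,0)$ and radius $\frac12$. It solves there a uniformly elliptic equation whose coefficients and right side are bounded in $C^{0,\beta}$. The interior Schauder estimate gives $|Du|\leq C$, $|D^2u|\leq Ct^{\beta-1}$ and $[D^2u]_\beta\leq Ct^{-1}$ on the ball of center $(t,0)$ and radius $t/4$. Now apply (H2) to $Du$ and (H3) to $xD^2u$.
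\end{proof}

\section{The Adapted and Fefferman-Graham Defining Functions}\label{sec.4}

\subsection{Existence and the First Estimate}
Lee's theorem is used only through the inequality
\begin{equation}\label{eq.coer}
c_0\int_XZ^2\,dV_{g_+}\leq\int_X\left(|dZ|_{g_+}^2-s\lambda Z^2\right)dV_{g_+}
\end{equation}
for compactly supported Lipschitz functions $Z$. It holds with $c_0=\frac{n^2}4-s\lambda=\frac{\nu^2}4$.

\begin{lemma}\label{lem.C0}
The function $\rho_s$ exists and is unique. The corresponding $\psi$ satisfies $1+\lambda\psi\geq1/C$ and $\psi|_M=0$. It lies in $C^{0,\theta}(\X)$ for $0<\theta<\min(1,\nu)$, and in $C^{k+1,\alpha}$ on compact subsets of $X$.
\end{lemma}

\begin{proof}
By \eqref{eq.F} we have to solve $Pu=\rho^{\lambda+1}\eta_\rho$ for $u=\rho^\lambda\psi$. The function $B=\rho^{\lambda+\theta}$ satisfies $PB=(\theta(\nu-\theta)+O(\rho))B$. So there are $\delta>0$ and $K$ such that $P(KB)\geq|\rho^{\lambda+1}\eta_\rho|$ on $\{\rho\leq\delta\}$.

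By \eqref{eq.coer}, for small $\epsilon>0$ the equation has a solution $u$ on $\{\rho>\epsilon\}$ with zero boundary values. Put $Z=(\pm u-KB)_+$. Integration by parts in \eqref{eq.coer} gives
\begin{equation}\label{eq.Z}
c_0\|Z\|_{L^2}^2\leq\int Z\,P(\pm u-KB)\leq C(1+K)\int_{\{\rho>\delta\}}Z.
\end{equation}
Thus $\|Z\|_{L^2}\leq C$. So $u$ is bounded in $L^2(\{\rho>\delta/2\})$ and, by interior estimates, in $L^\infty(\{\rho\geq\delta\})$. Increase $K$ so that $Z=0$ on $\{\rho\geq\delta\}$. Then \eqref{eq.Z} forces $Z\equiv0$, that is, $|u|\leq KB$. Letting $\epsilon\to0$ along a subsequence, we obtain a solution with $|\psi|\leq K\rho^\theta$. Interior estimates give the $C^{k+1,\alpha}$ bound on compact sets. After rescaling they also give $D\psi=O(x^{\theta-1})$, so (H2) applies.

If $\lambda=0$, uniqueness is the maximum principle. Let $\lambda\neq0$. A solution of $Pv=0$ that is positive near $M$ is nonnegative, by \eqref{eq.coer} applied to its negative part. This applies to $v_s=\rho^\lambda(1+\lambda\psi)$. Since $1+\lambda\psi\geq\frac12$ on a fixed collar, Harnack's inequality gives the lower bound. The same observation applies to $(1+\epsilon)v-\tilde v$ for any two solutions $v,\tilde v$ of (i), which proves uniqueness.
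\end{proof}

\subsection{Parity at a Boundary Point}
The next lemma is qualitative; its bounds need not be uniform.

\begin{lemma}\label{lem.par}
Let $\nu$ be admissible with $3\leq\nu\leq k$, and take $p\in M$ as the origin. There is a smooth function $q$ near $p$ with $q|_M=0$ and $\F(q)=o(|z|^{\nu-1})$.
\end{lemma}

\begin{proof}
Replace the functions $\bar g^{ij}$ by their Taylor polynomials of degree $\nu$ at $p$. This preserves $|d\rho|=1$ on $M$. By the formula in (H1), it changes both $\F(q)$ and the right side of \eqref{eq.A}, for $\sigma=\rho$, by $o(|z|^{\nu-1})$. So we may assume that $\bar g$ is smooth, at the price that $\rho(\Ric_{g_+}+ng_+)$ has components $O(|z|^\nu)$ instead of zero.

By \eqref{eq.F}, the claim is now that $\eta_\sigma=O(|z|^\nu)$ for some smooth defining function $\sigma$ with $\sigma/\rho=1$ on $M$. We may therefore replace $\rho$ by any such function, and change coordinates. A smooth metric with $|d\rho|=1$ on $M$ can be brought in this way to the normal form $g_+=x^{-2}(dx^2+h)$, where $h$ is an $x$-dependent metric in the variables $y$ \cite[Lemma 2.1]{Gr}. Let primes denote $\partial_x$, and put $H=\frac12\tr_hh'$. The tangential part of $-2x(\Ric_{g_+}+ng_+)$ is
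$$E(h)=xh''+(1-n)h'-2Hh+x\left(Hh'-h'h^{-1}h'-2\Ric_h\right)=O(|z|^\nu),$$
and
$$\F(q)=xq''+(1-\nu)q'+xHq'+x\Delta_hq+H(1+\lambda q).$$
Modulo $O(|z|^\nu)$, both expressions depend only on the Taylor polynomial of $h$ of degree $\nu$. We take $h$ to be this polynomial.

Suppose $h$ is not even in $x$. Write $h=h^{\rm ev}+x^j\omega(y)+O(x^{j+2})$, where $h^{\rm ev}$ is the even part, $j$ is odd, and $\omega\neq0$ is a polynomial of degree at most $\nu-j$. Put $h_0=h|_{x=0}$. Since $E(h^{\rm ev})$ is odd in $x$, the coefficient of $x^{j-1}$ in $E(h)$ gives
$$(j-n)\omega-(\tr_{h_0}\omega)h_0=O(|y|^{\nu-j+1}).$$
As $j\neq2n$, taking the trace shows that $\tr_{h_0}\omega=O(|y|^{\nu-j+1})$. Then $\omega\neq0$ forces $j=n$. So $n$ is odd and $n\leq\nu$, and admissibility gives $j=n=\nu$. Thus $h=h^{\rm ev}+x^\nu\omega$ with $\omega$ trace free at $p$. Dropping the last term changes $H$, and hence $\F(q)$, by $O(|z|^\nu)$.

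We may therefore assume that $h$ is even. Then $\F(q)$ is odd in $x$ whenever $q$ is even. Adding $x^jq_j(y)$ to $q$ changes $\F(q)$ by $j(j-\nu)x^{j-1}q_j+O(x^{j+1})$. Starting from $q=0$, choose $q_2,q_4,\dots,q_{\nu-1}$ in turn to cancel the coefficients of $x,x^3,\dots,x^{\nu-2}$. Then $\F(q)=O(x^\nu)$.
\end{proof}

\subsection{Global Regularity}

\begin{proposition}\label{prop.reg}
Let $l\geq0$, $0<\beta<1$ and $l+\beta\leq k+\alpha$. If $l+\beta<\nu$, or if $\nu$ is admissible, then $\|\psi\|_{C^{l,\beta}(\X)}\leq C$.
\end{proposition}

\begin{proof}
If $\nu=1$, the trace of \eqref{eq.A} gives $\eta_\rho=-\rho J_{\bar g}$. The equation becomes $\bar\Delta\psi=J_{\bar g}(1+\lambda\psi)$ with $J_{\bar g}\in C^{k-2,\alpha}(\X)$, and the classical boundary Schauder theory applies. Among the other cases, $l=0$ is covered by Lemma \ref{lem.C0}. So assume $l\geq1$ and $1+\beta<\nu$, and work in a box. The coefficients of \eqref{eq.L} lie in $C^{l-1,\beta}$. By (H2) and the interior bounds, it suffices to prove for $j=0,\dots,l$ that
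\begin{equation}\tag{$S_j$}
D\partial_x^j\partial_y^I\psi=O(x^{\beta-1})\qquad\text{for all }|I|\leq l-j.
\end{equation}

\emph{Step 1: tangential derivatives.} We claim that Lemma \ref{lem.bar} applies to $u=\partial_y^I\psi$ for $|I|\leq l-1$, and argue by induction on $|I|$. First, $u$ lies in $C^{0,\beta}$ and vanishes on $x=0$. This follows from Lemma \ref{lem.C0} if $I=0$, and from the induction hypothesis otherwise. Next,
$$Lu=\partial_y^I(f+c\psi)-[\partial_y^I,L]\psi.$$
The commutator is a combination of $D\partial_y^{I'}\psi$ and $xD^2\partial_y^{I'}\psi$, $|I'|<|I|$, with $C^{0,\beta}$ coefficients. Hence $Lu\in C^{0,\beta}$. This proves the claim, and $(S_0)$ follows.

\emph{Step 2: normal derivatives.} By \eqref{eq.L}, $x\psi_{xx}+(1-\nu)\psi_x-f$ is a combination, with $C^{l-1,\beta}$ coefficients, of the functions $W$ and $xDW$, where $W$ is $\psi$ or a first $y$-derivative of $\psi$. Let $1\leq j\leq l$ and $|I|\leq l-j$. Apply $\partial_x^{j-1}\partial_y^I$, and put $U=\partial_x^j\partial_y^I\psi$ and $\kappa=j-\nu$. We get
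\begin{equation}\label{eq.ode}
xU_x+\kappa U=G:=\partial_x^{j-1}\partial_y^If+\sum_V\left(*\,V+*\,xDV\right).
\end{equation}
Here $*$ stands for $C^{0,\beta}$ coefficients, and $V$ runs over the derivatives of $\psi$ of total order at most $j+|I|$ and of order at most $j-1$ in $x$.

Assume $(S_0),\dots,(S_{j-1})$. Then $V\in C^{0,\beta}$ and $xDV=O(x^\beta)$. So $G$ has a bounded boundary value $G_0(y)$, and $G-G_0=O(x^\beta)$. Moreover, $(S_{j-1})$ says that $U$ and $\partial_yU$ are $O(x^{\beta-1})$. To obtain $(S_j)$ it remains to show that $xU_x=O(x^\beta)$.

Suppose $\kappa\neq0$, and put $\tilde U=U-G_0/\kappa$. Then
$$(x^\kappa\tilde U)_x=x^{\kappa-1}(G-G_0)=O(x^{\kappa+\beta-1}).$$
By our hypotheses, either $\kappa+\beta<0$ or $\kappa\geq1$. In the first case, integrate from $x=\delta$, where $U$ is bounded by interior estimates. In the second case, integrate from $x=0$, where $x^\kappa\tilde U$ tends to $0$. Either way $\tilde U=O(x^\beta)$, and so $xU_x=G-G_0-\kappa\tilde U=O(x^\beta)$.

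\emph{Step 3: the case $\kappa=0$.} Now $j=\nu\leq l$ is admissible and $xU_x=G$, so we only need to show that $G_0=0$. For $x>0$, the function $G=x\partial_x^{\nu+1}\partial_y^I\psi$ is the $\partial_y^I$-derivative of the corresponding function for $I=0$. All these functions converge uniformly as $x\to0$, so it suffices to treat $I=0$.

Fix a boundary point $p$, take $q$ from Lemma \ref{lem.par}, and put $u=\psi-q$. Then $u$ vanishes on $x=0$ and satisfies $(S_0),\dots,(S_{\nu-1})$, with constants that need not be uniform. It solves \eqref{eq.L} with $f$ replaced by $-\F(q)/|d\rho|^2_{\bar g}$, whose derivatives of order at most $\nu-1$ vanish at $p$. Consider \eqref{eq.ode} for $u$, with $i<\nu$ in place of $j$ and $i+|I|\leq\nu$, and let $z\to p$. It expresses $(i-\nu)\partial_x^i\partial_y^Iu(p)$ as a linear combination of the values $V(p)$. By induction on $i$, starting from $u|_{x=0}=0$, all these derivatives vanish at $p$. Then \eqref{eq.ode} for $u$, with $j=\nu$ and $I=0$, shows that $x\partial_x^{\nu+1}u\to0$ at $p$. Since $q$ is smooth, the same holds for $\psi$. Thus $G_0(p)=0$.
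\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.5}

\subsection{Proof of Theorem \ref{thm.main}-(a)}
The constants of Section \ref{sec.4} are uniform in $i$. In each of the cases (a.1)--(a.3), Proposition \ref{prop.reg} bounds $\psi^{(i)}$ in $C^{l,\beta'}(\X)$ for some $\beta'>\beta$. By Lemma \ref{lem.C0}, the ratios $\rho_s^{(i)}/\rho$ are then bounded in $C^{l,\beta'}(\X)$ and bounded away from zero. Since $\bar g_s^{(i)}=(\rho^{(i)}_s/\rho)^2\bar g^{(i)}$, the Arzel\`a-Ascoli theorem finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm.main}-(b)}
Drop the index $i$, and put $\sigma=\rho_s$ and $g=\bar g_s$. Constants now depend on the bounds for $g$. The function $(\sigma/\rho)^2$ is the ratio of two $C^3$ metrics on $\X$, so $\sigma$ is a $C^3$ defining function. By \eqref{eq.A}, $\mu\in C^1(\X)$ and $\nabla^2\sigma=-\sigma A_g-\mu g$. Differentiate the identity
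\begin{equation}\label{eq.norm}
|d\sigma|_g^2+2\sigma\mu=1
\end{equation}
and insert this expression for $\nabla^2\sigma$. We obtain the closed linear system
\begin{equation}\label{eq.sys}
\nabla^2\sigma=-\sigma A_g-\mu g,\qquad d\mu=A_g(\nabla\sigma,\cdot)
\end{equation}
for $(\sigma,d\sigma,\mu)$. Its coefficients are bounded in $C^{k-2,\alpha}(\X)$.

On $M$ we have $\sigma=0$, and $\nabla\sigma$ is the inward unit normal. Hence $-\mu\hat g=\nabla^2\sigma|_{TM}$ is, up to sign, the second fundamental form of $M$, and $\mu|_M$ is bounded. Gronwall's inequality along paths of bounded length from $M$ bounds $(\sigma,d\sigma,\mu)$ on $\X$. Repeated use of \eqref{eq.sys} then bounds it in $C^{k-1,\alpha}(\X)$. The equation $\eta_\sigma=0$ reads
$$\Delta_g\sigma=-2s\mu,\qquad \sigma|_M=0.$$
So the Schauder estimate bounds $\sigma$ in $C^{k+1,\alpha}(\X)$, and (H1) bounds $\sigma/\rho$ in $C^{k,\alpha}(\X)$.

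Suppose the ratios $\sigma^{(i)}/\rho$ have no positive lower bound. Pass to a $C^1$ limit $(g,\sigma,\mu)$ of a subsequence. It satisfies \eqref{eq.norm} and $\sigma\geq0$, and $\sigma/\rho$ vanishes at some point of $\X$. Whether that point lies in $X$ or on $M$, both $\sigma$ and $d\sigma$ vanish there. This contradicts \eqref{eq.norm}. Therefore the metrics $\bar g^{(i)}=(\rho/\sigma^{(i)})^2\bar g_s^{(i)}$ are uniformly positive and bounded in $C^{k,\alpha}(\X)$, and Arzel\`a-Ascoli applies.\qed

\begin{remark}
The theorem also holds if compact sets are required to be closed. Indeed, in (a) a limit of the $\psi^{(i)}$ is determined by the limit of the $\bar g^{(i)}$, by the uniqueness in Lemma \ref{lem.C0}. In (b) a limit of the $\sigma^{(i)}$ is determined by the limit of the $\bar g_s^{(i)}$, through \eqref{eq.sys} and its boundary values.
\end{remark}

\section{Proof of Theorem \ref{thm.ex}}\label{sec.6}

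On $X=\mathbb R^2\times S^{n-1}$ take the AdS-Schwarzschild metric (see \cite{HP} for $n=3$)
$$g_+=\Phi^{-1}dr^2+\Phi\,d\tau^2+r^2g_{S^{n-1}},\qquad \Phi=r^2+1-2r^{2-n},$$
where $r\geq1$ and $\tau$ has period $4\pi/\Phi'(1)$. It is Poincar\'e-Einstein. With $x=1/r$, the metric $x^2g_+$ is smooth on $\X$ and induces the product metric on $S^1\times S^{n-1}$, which has positive scalar curvature.

Put $m=s-n=(\nu-n)/2$, a positive integer. Let $Y$ be a spherical harmonic with $-\Delta Y=\xi Y$, $\xi>0$, and take $\rho=(1+\epsilon Y)^{-1/m}x$. For small $\epsilon>0$, the scalar curvature of $\hat g$ is still positive.

Suppose $\bar g_s\in C^\nu(\X)$. Then $x^mv_s=(x/\rho_s)^m$ is $C^\nu$ on $\X$, with boundary value $1+\epsilon Y$. Average it in $\tau$, project onto $Y$, and divide by $\epsilon$. This gives a function $a\in C^\nu([0,1))$ with $a(0)=1$ and $P(x^{-m}a(x)Y)=0$. On functions independent of $\tau$ we have $\Delta_+=r^{1-n}\partial_r(r^{n-1}\Phi\,\partial_r)+r^{-2}\Delta_{S^{n-1}}$. So, with $p_j=m-j$,
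$$-P(x^{j-m}Y)=\Big[j(j-\nu)x^j+\big(p_j(p_j+n-2)-\xi\big)x^{j+2}-2p_j^2x^{j+n}\Big]x^{-m}Y.$$
The operator acting on $a$ is quadratic in $x\partial_x$ with polynomial coefficients, so it maps the Taylor remainder of $a$ to $o(x^\nu)$. The Taylor coefficients of $a$ must therefore satisfy
\begin{equation}\label{eq.rec}
j(\nu-j)a_j=\big(p_{j-2}(p_{j-2}+n-2)-\xi\big)a_{j-2}-2p_{j-n}^2a_{j-n},\qquad1\leq j\leq\nu,
\end{equation}
with $a_0=1$ and $a_j=0$ for $j<0$. These equations determine $a_1,\dots,a_{\nu-1}$ as polynomials in $\xi$. For $j=\nu$ they require the right side, a polynomial $\mathcal O(\xi)$, to vanish.

Unwinding \eqref{eq.rec} writes $\mathcal O(\xi)$ as a sum over the paths from $0$ to $\nu$ with steps $2$ and $n$. As $\nu$ is odd, each path has a step $n$, and hence at most $m$ steps $2$. Only the paths with exactly $m$ steps $2$ contribute to the coefficient of $(-\xi)^m$. Each contributes a positive multiple of $-p_j^2$, where $j$ is the starting point of its single step $n$. Since $p_0=m\neq0$, this coefficient is negative. Thus $\mathcal O\not\equiv0$, and choosing an eigenvalue $\xi$ that is not a root gives a contradiction.\qed

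\begin{remark}
For $n=3$ and $s=4$, one finds $a_1=a_4=0$, $a_2=\frac{2-\xi}6$, $a_3=-\frac13$ and $\mathcal O(\xi)=-\frac23(2-\xi)$. Since $\mathcal O(0)\neq0$, in this case one can simply take $\rho=1/r$ and run the argument with $Y=1$.
\end{remark}

\section{Appendix}

For completeness we run Lee's proof \cite{Le1} of $\mathrm{Spec}(-\Delta_+)\geq\frac{n^2}4$ assuming only $\bar g\in C^{3,\alpha}(\X)$. Take $s=n+1$. Then \eqref{eq.coer} holds trivially with $c_0=n+1$, so Section \ref{sec.4} applies without the spectral bound. As $3+\alpha<n+2$, the metric $g=\sigma^2g_+$ with $\sigma=\rho_{n+1}$ is $C^{3,\alpha}$ on $\X$.

The trace of \eqref{eq.sys} and $\eta_\sigma=0$ give $\sigma J_g=(n+1)\mu$. So $\mu=0$ on $M$, the boundary is totally geodesic, and $A_g(N,N)=N\mu=J_g/(n+1)$ there, where $N=\nabla\sigma$. By the Gauss equation, the scalar curvature of $\hat g$ is $\hat R=2(n-1)(J_g-A_g(N,N))$. Hence the continuous function $W=2\mu/\sigma=2J_g/(n+1)$ equals $\hat R/(n(n-1))$ on $M$.

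With $u=1/\sigma$ we have $\Delta_+u=(n+1)u$ and $W=u^2-|du|^2_{g_+}$. Bochner's formula gives $\Delta_+W=-2|\nabla^2_+u-ug_+|^2\leq0$, so $W\geq\min_M\hat R/(n(n-1))$. Also, by \eqref{eq.log},
$$-\Delta_+\sigma^{n/2}=\Big(\frac{n^2}4+\frac{n(n+2)}4\,\sigma^2W\Big)\sigma^{n/2}.$$

If $\mathcal Y(M,[\hat g])\geq0$, a first eigenfunction of the conformal Laplacian on each component of $M$ gives a $C^2$ representative with $\hat R\geq0$. Choose smooth defining functions whose boundary metrics converge to it in $C^2$. The corresponding functions $\sigma$ are uniformly bounded, by the comparison argument at the end of the proof of Lemma \ref{lem.C0}. So for each $\epsilon>0$ there is a positive function $\phi=\sigma^{n/2}$ with $-\Delta_+\phi\geq(\frac{n^2}4-\epsilon)\phi$. Multiplying by $Z^2/\phi$ and integrating by parts gives $\int|dZ|^2\geq(\frac{n^2}4-\epsilon)\int Z^2$ for compactly supported $Z$, as required.

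\begin{thebibliography}{99}
\bibitem{BEG} T. N. Bailey, M. G. Eastwood and A. R. Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. 24 (1994), 1191--1217.
\bibitem{CC} J. S. Case and S.-Y. A. Chang, \emph{On fractional GJMS operators}, Comm. Pure Appl. Math. 69 (2016), 1017--1061.
\bibitem{CG} S.-Y. A. Chang and Y. Ge, \emph{Compactness of conformally compact Einstein manifolds in dimension 4}, Adv. Math. 340 (2018), 588--652.
\bibitem{CGQ} S.-Y. A. Chang, Y. Ge and J. Qing, \emph{Compactness of conformally compact Einstein 4-manifolds II}, Adv. Math. 373 (2020), 107325.
\bibitem{FG1} C. Fefferman and C. R. Graham, \emph{$Q$-curvature and Poincar\'e metrics}, Math. Res. Lett. 9 (2002), 139--151.
\bibitem{FG2} C. Fefferman and C. R. Graham, \emph{The Ambient Metric}, Ann. of Math. Stud. 178, Princeton University Press, 2012.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
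\bibitem{Go} A. R. Gover, \emph{Almost Einstein and Poincar\'e-Einstein manifolds in Riemannian signature}, J. Geom. Phys. 60 (2010), 182--204.
\bibitem{GH} A. R. Gover and K. Hirachi, \emph{Conformally invariant powers of the Laplacian --- a complete non-existence theorem}, J. Amer. Math. Soc. 17 (2004), 389--405.
\bibitem{Gr} C. R. Graham, \emph{Volume and area renormalizations for conformally compact Einstein metrics}, Rend. Circ. Mat. Palermo (2) Suppl. 63 (2000), 31--42.
\bibitem{GZ} C. R. Graham and M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. 152 (2003), 89--118.
\bibitem{Gu} C. Guillarmou, \emph{Meromorphic properties of the resolvent on asymptotically hyperbolic manifolds}, Duke Math. J. 129 (2005), 1--37.
\bibitem{HX} Q. Han and J. Xie, \emph{Optimal boundary regularity for uniformly degenerate elliptic equations}, arXiv:2411.16418.
\bibitem{HP} S. W. Hawking and D. N. Page, \emph{Thermodynamics of black holes in anti-de Sitter space}, Comm. Math. Phys. 87 (1983), 577--588.
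\bibitem{Le1} J. M. Lee, \emph{The spectrum of an asymptotically hyperbolic Einstein manifold}, Comm. Anal. Geom. 3 (1995), 253--271.
\bibitem{Le2} J. M. Lee, \emph{Fredholm operators and Einstein metrics on conformally compact manifolds}, Mem. Amer. Math. Soc. 183 (2006), no. 864.
\bibitem{Li} F.-H. Lin, \emph{On the Dirichlet problem for minimal graphs in hyperbolic space}, Invent. Math. 96 (1989), 593--612.
\bibitem{WZ} F. Wang and H. Zhou, \emph{A note on the compactness of Poincar\'e-Einstein manifolds}, arXiv:2106.01704. Statement numbers refer to the arXiv version.
\end{thebibliography}

\end{document}
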